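\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}

\title{Algebraicity of Inhomogeneous Half-Space Walks\\ by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchacher and Kauers showed that linear fixed-point systems with one catalytic variable have
algebraic solutions, and hence that inhomogeneous lattice walks in a half-space have algebraic
generating functions. We give a short proof that uses only Cramer's rule, B\'ezout's identity,
and a linear projection onto a subfield. It works over every field and needs no case distinction.
\end{abstract}

\section{Introduction}

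A walk that must stay on one side of a wall is easy to describe step by step, and the description
turns into a functional equation. The work lies in getting from this equation to the nature of the
generating function. For a fixed step set, Banderier and Flajolet~\cite{BF} used the kernel method
to show that the generating function is algebraic. Buchacher and Kauers~\cite{BK} extended this to
models whose step set varies periodically with time and position. They deduced it from an
algebraicity theorem for linear systems of functional equations, which is Theorem~\ref{thm:main}
below. Following Bousquet-M\'elou and Jehanne~\cite{BMJ}, their proof deforms the system so that the
determinant of its kernel has enough distinct roots. It then expands these roots as Puiseux series,
constructs a null vector for each of them, and checks by means of Vandermonde determinants that the
resulting equations are independent.

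Several other approaches are known. Asinowski et al.~\cite{ABBG} developed a vectorial kernel method
for walks with forbidden patterns, and Notarantonio and Yurkevich~\cite{NY} carried the deformation
argument over to nonlinear systems. The theorem also follows, in every characteristic, from Popescu's
nested approximation theorem~\cite{Po}. The linear case of the latter has a simpler proof~\cite{CPR},
which still relies on Artin approximation. For systems with nonnegative coefficients, Banderier and
Drmota~\cite{BD} recently constructed a context-free grammar by decomposing lattice paths.
The shortest related arguments we know are those of Monsky~\cite{Mo}, who extends work of
Gessel~\cite{Ge} to banded matrices with eventually periodic diagonals. He regroups such a matrix into
block tridiagonal form and decomposes the associated walks. Then he either applies the Jacobian
criterion to a quadratic matrix equation, or expands partial fractions over a completed algebraic
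closure of the field of Laurent series.

Here we show that none of these constructions is needed (Section~\ref{sec:systems}).
The solution is a rational function of the catalytic variable, and its monic reduced denominator has
algebraic coefficients because it divides the determinant of the kernel. Projecting the numerator
onto a field of algebraic series yields another solution, which by uniqueness is the one we started
from. No root of the kernel is expanded, counted, or substituted, so multiple roots and singular
matrices cause no trouble. Two ideas are borrowed. The use of B\'ezout's identity comes from the
classical proof of Fatou's lemma on rational series with integer coefficients
(see the exercises to Chapter~4 of~\cite{St}). The projection is the usual way of seeing that a linear
system which is solvable over an extension field is solvable over the ground field.
Unlike~\cite{NY} and~\cite{BD}, we do not address nonlinear systems or positivity.
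We begin with the application to walks (Section~\ref{sec:walks}).

\section{Inhomogeneous Walks in a Half-Space}\label{sec:walks}

Let $\K$ be a field. We recall the models of~\cite{BK}. Fix positive integers $m_1,\dots,m_\ell$ and
polynomials $p_1,\dots,p_\ell\in\Z[i,j_1,\dots,j_{d-1},n]$ of total degree at most one.
A walk which is at the point $(i,\mathbf j)\in\Z\times\Z^{d-1}$ after $n$ steps is said to be in the
\emph{state}
\[
  \sigma(i,\mathbf j,n)=\bigl(p_q(i,\mathbf j,n)\bmod m_q\bigr)_{q=1}^\ell
  \in\Z/m_1\Z\times\dots\times\Z/m_\ell\Z .
\]
Each state $\mathbf r$ comes with a finite step set $\mathbf S_{\mathbf r}\subseteq\Z^d$ and a weight
function $w_{\mathbf r}\colon\mathbf S_{\mathbf r}\to\K$. The walks of the model start at a given point
$(i_0,\mathbf j_0)$, stay in $\Z_{\geq0}\times\Z^{d-1}$, and take their next step from
$\mathbf S_{\mathbf r}$ whenever they are in state~$\mathbf r$. A walk with $n$ steps and endpoint
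$(i,\mathbf j)$ contributes $x^i\mathbf y^{\mathbf j}t^n$ times the product of its step weights to the
generating function $F\in\K[x,\mathbf y,\mathbf y^{-1}][[t]]$. We write $F_{\mathbf r}$ for the
contribution of the walks that end in state~$\mathbf r$.

Since the $p_q$ have degree at most one, a step $(u,\mathbf v)$ always changes the state by
$\delta(u,\mathbf v)=\sigma(u,\mathbf v,1)-\sigma(0,\mathbf 0,0)$.
The wall is accounted for by the operator
\[
  \Delta f=\frac{f-f|_{x=0}}{x}.
\]
Put $E_u=x^u$ for $u\geq0$ and $E_u=\Delta^{-u}$ for $u<0$. Then $E_u$ sends $x^i$ to $x^{i+u}$ if
$i+u\geq0$, and to zero otherwise. Sorting walks by their last step gives, for every state~$\mathbf s$,
\begin{equation}\label{eq:walks}
  F_{\mathbf s}=[\mathbf s=\sigma(i_0,\mathbf j_0,0)]\,x^{i_0}\mathbf y^{\mathbf j_0}
  +t\sum_{\mathbf r}\sum_{\substack{(u,\mathbf v)\in\mathbf S_{\mathbf r}\\
  \mathbf r+\delta(u,\mathbf v)=\mathbf s}}
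  w_{\mathbf r}(u,\mathbf v)\,\mathbf y^{\mathbf v}E_uF_{\mathbf r},
\end{equation}
where the bracket is $1$ if the condition holds and $0$ if not.

\begin{example}\label{ex:1}
Take walks on $\Z_{\geq0}$ that start at~$0$ and use the steps $\mathbf S_0=\{-1,0\}$ at even times and
$\mathbf S_1=\{0,1\}$ at odd times, all with weight $1\in\mathbb Q$. The system is
\[
  F_0=1+t(1+x)F_1,\qquad F_1=t(F_0+\Delta F_0).
\]
\end{example}

\begin{thm}[{\cite[Thm.~1]{BK}}]\label{thm:walks}
For every model and every choice of weights as above, $F$ is algebraic over $\K(x,\mathbf y,t)$.
\end{thm}
\begin{proof}
The system \eqref{eq:walks} is an instance of equation \eqref{eq:main} below, with ground field
$\K(\mathbf y)$. By Theorem~\ref{thm:main}, each of the finitely many $F_{\mathbf s}$ is algebraic over
$\K(x,\mathbf y,t)$, and so is their sum~$F$.
\end{proof}

\section{Linear Systems with One Catalytic Variable}\label{sec:systems}

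We now prove the main theorem. In~\cite{BK} it is stated for characteristic zero, but $\K$ may be any field.

\begin{thm}[{\cite[Thm.~2]{BK}}]\label{thm:main}
For all $\mathbf a\in\K[x,t]^n$ and $\mathbf B_0,\dots,\mathbf B_k\in\K[x,t]^{n\times n}$, there is
exactly one $\mathbf f\in\K[x][[t]]^n$ with
\begin{equation}\label{eq:main}
  \mathbf f=\mathbf a+t\sum_{i=0}^k\mathbf B_i\Delta^i\mathbf f,
\end{equation}
and its components are algebraic over $\K(x,t)$.
\end{thm}

Let $\F=\K((t))$, and let $R=\K[x][[t]][t^{-1}]$ be the ring of Laurent series in $t$ with coefficients
in $\K[x]$. Collecting powers of $x$ gives inclusions of rings
\[
  \F[x]\subseteq R\subseteq\F[[x]]\subseteq\F((x)).
\]
Rational functions of $x$ are regarded as elements of the field $\F((x))$.
The operator $\Delta$ acts on $\F[[x]]$ by shifting coefficients, and on vectors componentwise.

Existence and uniqueness hold even in $R^n$. Indeed, the linear operator
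$T=t\sum_i\mathbf B_i\Delta^i$ maps $t^m\K[x][[t]]^n$ into $t^{m+1}\K[x][[t]]^n$ for every $m\in\Z$.
Hence $\mathbf f=\sum_{m\geq0}T^m\mathbf a\in\K[x][[t]]^n$ is a solution. The difference of two solutions
in $R^n$ is fixed by~$T$, so it lies in $t^m\K[x][[t]]^n$ for all $m$ and is zero.

Uniqueness fails in $\F[[x]]^n$: the series $\sum_m t^{-m}x^m$ satisfies $f=t\Delta f$.
When we alter the numerator of~$\mathbf f$, we must therefore make sure that we stay inside $R^n$.
The following lemma provides a denominator for which this is automatic.

\begin{lem}\label{lem:bezout}
Let $\mathbf f\in R^n$, and suppose that $D\mathbf f\in\F[x]^n$ for some nonzero $D\in\K[x,t]$.
Then there is an algebraic extension $\LL\subseteq\F$ of $\K(t)$ such that $\mathbf f=h\mathbf q$ for some
$h\in R\cap\LL(x)$ and some $\mathbf q\in\F[x]^n$.
\end{lem}
\begin{proof}
Let $g$ be the monic greatest common divisor of $D,Df_1,\dots,Df_n$ in $\F[x]$, and put $h=g/D$ and
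$\mathbf q=D\mathbf f/g\in\F[x]^n$. By B\'ezout's identity, there are $u_0,\dots,u_n\in\F[x]$ with
$g=u_0D+u_1Df_1+\dots+u_nDf_n$. Thus
\[
  h=u_0+u_1f_1+\dots+u_nf_n\in R.
\]
The coefficients of the monic polynomial $g$ are, up to sign, elementary symmetric functions of some of
the roots of $D\in\K(t)[x]$. They therefore generate an algebraic extension $\LL\subseteq\F$ of $\K(t)$,
and $h=g/D\in\LL(x)$.
\end{proof}

It remains to find $D$ and to move the coefficients of $\mathbf q$ into~$\LL$.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Let $\mathbf f$ be the solution found above. Since $x^i\Delta^i\mathbf f$ differs from $\mathbf f$ by an
element of $\F[x]^n$, multiplying \eqref{eq:main} by $x^k$ shows that
\[
  \mathbf M\mathbf f\in\F[x]^n,\qquad\text{where}\quad
  \mathbf M=x^k\mathbf I_n-t\sum_{i=0}^kx^{k-i}\mathbf B_i .
\]
The polynomial $D=\det\mathbf M\in\K[x,t]$ is nonzero, because it becomes $x^{nk}$ at $t=0$.
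Multiplication by the adjugate of $\mathbf M$ gives $D\mathbf f\in\F[x]^n$.
Write $\mathbf f=h\mathbf q$ as in Lemma~\ref{lem:bezout}, and note that
$h\in\F[[x]]\cap\LL((x))=\LL[[x]]$.

Choose an $\LL$-linear map $\pi\colon\F\to\LL$ with $\pi(1)=1$, and let it act on $\F[[x]]^n$ by applying
it to the coefficient of each power of~$x$. Then $\pi$ fixes $\mathbf a$ and commutes with~$\Delta$.
It also commutes with multiplication by elements of $\LL[[x]]$, since each coefficient of a product is a
finite sum. This applies in particular to $h$ and to the entries of the matrices $t\mathbf B_i$.
Consequently, $\pi(\mathbf f)$ is again a solution of \eqref{eq:main}, and
\[
  \pi(\mathbf f)=h\,\pi(\mathbf q)\qquad\text{with}\quad
  \pi(\mathbf q)\in\LL[x]^n\subseteq R^n .
\]
As $h\in R$, this solution lies in $R^n$, so it equals $\mathbf f$ by uniqueness.
Hence $\mathbf f=h\,\pi(\mathbf q)\in\LL(x)^n$, and $\LL(x)$ is algebraic over $\K(x,t)$.
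\end{proof}

The proof also shows how large the field $\LL$ can be. An embedding of $\LL$ into an algebraic closure of
$\K(t)$ that fixes $\K(t)$ is determined by the image of $g$, which is a monic divisor of $D$ of the same
degree as~$g$. In characteristic zero, the components of $\mathbf f$ therefore generate an extension of
$\K(x,t)$ of degree at most $\binom{N}{\lfloor N/2\rfloor}$, where $N=\deg_xD$. Monsky makes a related
observation for his matrices~\cite[Rem.~5.2]{Mo}.

In concrete terms, the projection says that once the denominator is known, the numerator can be found by
linear algebra over~$\LL$. We close with an illustration.

\begin{example}
For the system of Example~\ref{ex:1}, we have $k=1$ and
\[
  \mathbf M=\begin{pmatrix}x&-tx(1+x)\\-t(1+x)&x\end{pmatrix},\qquad
  D=x\bigl(x-t^2(1+x)^2\bigr)=-t^2x(x-X)(x-1/X),
\]
where $X=t^2+2t^4+5t^6+\cdots$ satisfies $X=t^2(1+X)^2$. The divisor $1-Xx$ of $D$ is invertible in~$R$,
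so we try $F_j=c_j/(1-Xx)$ with $c_0,c_1\in\F$. Then $\Delta F_0=XF_0$, and comparing coefficients of $x$
gives
\[
  c_0=1+tc_1,\qquad tc_1=X,\qquad c_1=t(1+X)c_0 .
\]
This linear system over $\LL=\mathbb Q(t,X)$ is solved by $c_0=1+X$ and $c_1=X/t$. By uniqueness in~$R^2$,
\[
  F=F_0+F_1=\frac{1+X+X/t}{1-Xx}=1+t+(1+x)t^2+(2+x)t^3+(2+3x+x^2)t^4+\cdots .
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{ABBG} A.~Asinowski, A.~Bacher, C.~Banderier, and B.~Gittenberger.
Analytic combinatorics of lattice paths with forbidden patterns, the vectorial kernel method, and
generating functions for pushdown automata. \emph{Algorithmica} 82 (2020), 386--428.

\bibitem{BD} C.~Banderier and M.~Drmota.
Combinatorics and asymptotics of positive systems of linear catalytic equations.
arXiv:2605.22241, 2026.

\bibitem{BF} C.~Banderier and P.~Flajolet.
Basic analytic combinatorics of directed lattice paths.
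\emph{Theoret. Comput. Sci.} 281 (2002), 37--80.

\bibitem{BMJ} M.~Bousquet-M\'elou and A.~Jehanne.
Polynomial equations with one catalytic variable, algebraic series and map enumeration.
\emph{J. Combin. Theory Ser. B} 96 (2006), 623--672.

\bibitem{BK} M.~Buchacher and M.~Kauers.
Inhomogeneous restricted lattice walks. \emph{Proceedings of FPSAC 2019}. arXiv:1811.06725.

\bibitem{CPR} F.-J.~Castro-Jim\'enez, D.~Popescu, and G.~Rond.
Linear nested Artin approximation theorem for algebraic power series.
\emph{Manuscripta Math.} 158 (2019). arXiv:1511.09275.

\bibitem{Ge} I.~M.~Gessel.
A factorization for formal Laurent series and lattice path enumeration.
\emph{J. Combin. Theory Ser. A} 28 (1980), 321--337.

\bibitem{Mo} P.~Monsky.
Generating functions attached to some infinite matrices. arXiv:0906.1836, 2009.

\bibitem{NY} H.~Notarantonio and S.~Yurkevich.
Systems of discrete differential equations, constructive algebraicity of the solutions.
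\emph{Combinatorial Theory} 5(2) (2025), \#1.

\bibitem{Po} D.~Popescu.
General N\'eron desingularization and approximation.
\emph{Nagoya Math. J.} 104 (1986), 85--115.

\bibitem{St} R.~P.~Stanley.
\emph{Enumerative Combinatorics, Volume 1}, second edition. Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
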